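\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introchain}{Theorem \ref{thm:main}}
\newtheorem*{introcompare}{Theorem \ref{thm:compare}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CR}{\mathrm{cr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cA}{\mathcal{A}}
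\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ds}{\Delta^{\mathrm{s}}}
\newcommand{\Ns}{\nabla_{\mathrm{s}}}
\newcommand{\defeq}{\mathrel{:=}}

\begin{document}

\title{Strict higher order chain rules for abelian functor calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer, Johnson, Osborne, Riehl, and Tebbe proved that the higher order directional derivatives of abelian functor calculus obey the chain rule of Huang, Marcantognini, and Young up to pointwise chain homotopy equivalence. We construct models of these derivatives, naturally chain homotopy equivalent to the original ones, for which the chain rule of every order is a natural \emph{isomorphism} of chain complexes. The isomorphisms are associative, unital, and equivariant for the symmetric groups. The construction uses only finite direct sums and their summands, and applies to arbitrary functors of arbitrary abelian categories. We deduce a Fa\`a di Bruno formula whose comparison maps are strictly associative. We also show that the result is sharp in three respects. In no model is the directional derivative always strictly additive, no model has a strict chain rule for the usual simplicial prolongation, and the Fa\`a di Bruno formula cannot be made an isomorphism together with the chain rule.
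\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Chain rules}
A smooth map $f$ of vector spaces carries curves to curves, and the $n$th derivative of $f\circ\gamma$ depends only on $\gamma$ and its first $n$ derivatives. Writing $(f\circ \gamma)^{(n)}=\Delta_nf(\gamma^{(n)},\ldots,\gamma';\gamma)$ defines the \emph{higher order directional derivative} $\Delta_nf$ of Huang, Marcantognini, and Young \cite{HMY}. In this notation the chain rule of order $n$ reads
\begin{equation}\label{eq:HMY}
\Delta_n(f\circ g)=\Delta_nf(\Delta_ng,\ldots,\Delta_1g;g),
\end{equation}
and the formula of Fa\`a di Bruno is the expansion of $\Delta_nf$ as a sum over the partitions of an $n$-element set.

In Goodwillie's calculus of homotopy functors such equations become weak equivalences. Higher order chain rules were proved by Ching \cite{C} for spectra, and by Arone and Ching \cite{AC} for spaces and spectra. More recently, Bauer, Burke, and Ching \cite{BBC} have organized Goodwillie calculus as a tangent $\infty$-category, and Blans and Blom \cite{BB} have proved a homotopy coherent chain rule for reduced finitary functors of differentiable $\infty$-categories. These theorems identify the two sides of the chain rule as objects of an $\infty$-category. They do not address whether the two sides can be made isomorphic before any weak equivalences are inverted.

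\subsection{A strict chain rule in abelian functor calculus}
We answer this question for the calculus of functors of abelian categories due to Johnson and McCarthy \cite{JM}. There the directional derivative $\nabla F(V;X)$ is an explicit chain complex. Johnson and McCarthy proved the case $n=1$ of \eqref{eq:HMY} up to quasi-isomorphism when the inner functor is reduced. Bauer, Johnson, Osborne, Riehl, and Tebbe defined functors $\Delta_nF$ and proved \eqref{eq:HMY} for all $n$ and all functors up to pointwise chain homotopy equivalence \cite[Theorem 8.1]{BJORT}. A direct proof for $n=2$ was given by Osborne and Tebbe \cite{OT}. As is pointed out in \cite[\S1.3]{BJORT}, the two sides are not isomorphic even for $n=1$.

We show that this failure can be removed. The right-hand side of \eqref{eq:HMY} evaluates a derivative on chain complexes, so a model for $\Delta_nF$ has to specify its values on complexes as well as on objects. Write $F\colon\cB\kto\cA$ for a functor $\cB\to\Ch\cA$, where $\cA$ and $\cB$ are abelian. To each such $F$ we associate functors
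\[\Ds_nF\colon(\Ch\cB)^{n+1}\to\Ch\cA,\qquad n\geq0,\]
the \emph{strict higher order directional derivatives}. We also define a composite $F\odot G$, which is the ordinary composite when $F$ and $G$ are concentrated in degree zero.

\begin{introchain}
For any $F\colon\cB\kto\cA$ and $G\colon\cC\kto\cB$ and any $n\geq0$, there is an isomorphism of chain complexes
\[\Ds_n(F\odot G)(V_n,\ldots,V_1;X)\cong\Ds_nF\bigl(\Ds_nG(V_n,\ldots,V_1;X),\ldots,\Ds_1G(V_1;X);\Ds_0G(X)\bigr),\]
natural in $F$, $G$, and the complexes $V_n,\ldots,V_1,X$. These isomorphisms are associative and unital. They are $\Sigma_n$-equivariant when each $V_k$ carries an action of $\Sigma_k$.
\end{introchain}

Here $\Ds_0G(X)\cong G(X)$ if $X$ is an object of $\cC$. The second half of our result says that the new functors are models for the old ones. We write $\widehat H$ for the extension of a functor $H$ to chain complexes that is used in \cite{BJORT}, namely its simplicial prolongation.

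\begin{introcompare}
There are natural chain homotopy equivalences $\Ds_nF\simeq\widehat{\Delta_nF}$ and $F\odot G\simeq\widehat FG$.
\end{introcompare}

Together the two theorems recover \cite[Theorem 8.1]{BJORT}, with natural homotopies (Corollary \ref{cor:original}). They also lead to a Fa\`a di Bruno formula for the derivatives of a composite whose comparison maps are strictly associative and equivariant (Theorem \ref{thm:operad}).

One may ask whether still more can be made strict, or whether less needs to be changed. Theorem \ref{thm:sharp} gives three negative answers, each valid for all possible models, already for endofunctors of finite-dimensional $\FF_p$-vector spaces. First, $\nabla F(V;X)$ cannot be made additive in $V$ up to isomorphism. Thus the axioms of a cartesian differential category \cite{BCS} cannot all be isomorphisms, although the chain rule can. Second, the chain rule cannot be an isomorphism if the simplicial prolongation is retained. Third, the chain rule and the Fa\`a di Bruno expansion of $\Delta_2F$ cannot both be isomorphisms.

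\subsection{A categorical context for strict chain rules}
A non-additive functor does not preserve direct sum decompositions, but it does preserve commuting idempotents. As a result it acts on objects graded by a finite lattice, and this action respects composition on the nose. For each finite set $N$ we single out a category of lattice-graded augmented simplicial objects, the \emph{$N$-jets}, with two properties. It is preserved by every functor, and it is equivalent to the category of families of chain complexes indexed by the subsets of $N$. The strict derivatives are obtained by transporting the action of a functor across this equivalence. The lattices are chosen so that the result has the homotopy type of a derivative, and not that of a finite difference.

Several older ideas enter here. The description of gradings by commuting idempotents is Solomon's description of the M\"obius algebra \cite{Sol}. For $n=1$, and on objects, our complex is a form of the cubical $Q$-construction of Eilenberg and Mac Lane \cite{EM}, which Johnson and McCarthy identified with linearization \cite{JMQ}. Our equivalence of categories belongs to the family of theorems of Dold--Kan type \cite{Pir,LS}, and for $N=\emptyset$ it is closely related to the cubical one of Brown and Higgins \cite{BH}. Exact chain rules are known in two neighboring situations. Cross effects and finite differences satisfy one that is indexed by coverings; see Hartmann \cite{Har} for maps of abelian groups. Under additional hypotheses, the underived linearization $H_0D_1$ respects composition up to isomorphism, by a result of Rezk \cite[\S5]{Rezk}. Point-set models for multilinearization with a \emph{lax} compatibility with composition were constructed by Yeakel \cite{Y}.

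\subsection{Organization of the paper}
Section \ref{sec:cross} recalls the directional derivatives and proves the facts about them that we need. Jets are introduced in section \ref{sec:jets}, and the strict chain rule is proved in section \ref{sec:chain}. Section \ref{sec:faa} compares the strict derivatives with the original ones by way of a Fa\`a di Bruno formula. Section \ref{sec:der} treats partial derivatives and the layers of the Taylor tower, and section \ref{sec:sharp} contains the negative results. Two technical arguments, on acyclic models and on homotopy invariance, are given in the appendices.

\subsection*{Conventions}
The categories $\cA,\cB,\cC,\cD$ are abelian, and functors are not assumed to be additive. We pass to a larger universe when forming functor categories. A functor is \emph{reduced} if $F(0)=0$. Chain complexes are non-negatively graded, and objects are regarded as complexes in degree zero. For functors $\cX\to\Ch\cA$, the words \emph{equivalence} and \emph{contractible} and the symbol $\simeq$ refer to chain homotopy in $\Ch\Fun(\cX,\cA)$. Thus all maps and homotopies are natural in all variables.

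The prolongation $\widehat F\colon\Ch\cB\to\Ch\cA$ of $F\colon\cB\kto\cA$ applies $F$ levelwise to the simplicial object corresponding to a complex, and then normalizes and totalizes \cite{DP}, \cite[\S3]{BJORT}. The composite used in \cite{BJORT} is $F\circ G\defeq\widehat FG$. We write $[n]=\{1,\ldots,n\}$, and $\cP(N)$ for the set of subsets of $N$.

\section{Cross effects and directional derivatives}\label{sec:cross}

The material in this section comes from \cite{JM} and \cite{BJORT}. We include short proofs because we need all homotopies to be natural.

Let $H$ be a functor of several variables, and let $J$ be a set of these variables. The zero endomorphisms of the variables in $J$ induce commuting idempotents on $H$. These split $H$ naturally as a sum of \emph{parts} $\bigoplus_{U\subseteq J}H^U$, where $H^U$ is reduced in each variable in $U$ and independent of those in $J\setminus U$. We write
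\[\delta^kF(V_1,\ldots,V_k;X)\]
for the part of $F(X\oplus V_1\oplus\cdots\oplus V_k)$ that is reduced in every $V_j$, and $\delta^UF$ when the variables are indexed by a finite set $U$. The $k$th \emph{cross effect} is $\CR_kF=\delta^kF(-;0)$.

The functor $\CR_2$ is right adjoint to restriction along the diagonal, defined on bifunctors reduced in both variables \cite[Corollary 2.7]{BJORT}. Let $CF(V)=\CR_2F(V,V)$ be the resulting comonad.

\begin{defn}[\cite{JM,BJORT}]
The \emph{linearization} $D_1F$ of $F\colon\cB\kto\cA$ is the total complex of the comonad resolution $\cdots\to C^2F\to CF\to\CR_1F$. The \emph{directional derivative} is $\nabla F(V;X)\defeq D_1(F(X\oplus-))(V)$. The \emph{higher order directional derivatives} are $\Delta_0F\defeq F$ and
\[\Delta_nF(V_n,\ldots,V_1;X)\defeq\nabla(\Delta_{n-1}F)\bigl((V_n,\ldots,V_1);(V_{n-1},\ldots,V_1,X)\bigr).\]
The \emph{iterated partial directional derivative} is $\nabla^kF\defeq D_1^{(k)}\delta^kF$, where $D_1^{(k)}$ linearizes each of $V_1,\ldots,V_k$ in turn.
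\end{defn}

All of these operations are additive in $F$ and preserve equivalences. Cross effects and linearizations in different variables commute. In particular, $\nabla^kF$ is symmetric in the $V_j$, and its directional derivative with respect to $X$ is $\nabla^{k+1}F$.

We call a functor \emph{linear} in a variable $V$ if it is reduced in $V$ and its second cross effect in $V$ is contractible. We call it \emph{diagonal} in $V$ if it has the form $H(V,V)$ with $H$ reduced in both arguments. Part (iii) of the next lemma is a form of Pirashvili's vanishing lemma.

\begin{lem}\label{lem:D1}
Let $F\colon\cB\kto\cA$.
\begin{enumerate}
\item $D_1F$ is linear.
\item If $F$ is linear, then $F\to D_1F$ is an equivalence.
\item If $F$ is diagonal, then $D_1F$ is contractible.
\end{enumerate}
\end{lem}
\begin{proof}
Write $C=LR$ with $R=\CR_2$. The unit of the adjunction gives extra degeneracies for the augmented simplicial objects $R(LR)^\bullet F$ and $(LR)^\bullet LH$. By Lemma \ref{lem:bicomplex}, this proves (i) and (iii). If $\CR_2F$ is contractible then so is $C^kF$ for all $k\geq1$, and the same lemma gives (ii).
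\end{proof}

Additional variables can be absorbed into the target category, so the lemma applies to any one variable of a functor of several variables. It gives the following way to recognize a multilinearization.

\begin{lem}\label{lem:multilin}
Suppose that $H(V_1,\ldots,V_k;X)$ is a chain complex of functors that is linear in each $V_j$. Suppose also that for $m\geq1$ the term $H_m$ is a summand of a finite sum of functors, each diagonal in some $V_j$. Then the natural maps
\[H\longrightarrow D_1^{(k)}H\longleftarrow D_1^{(k)}H_0\]
are equivalences.
\end{lem}
\begin{proof}
For the first map, apply Lemma \ref{lem:D1}(ii) to each variable. By Lemma \ref{lem:D1}(iii), $D_1^{(k)}H_m$ is contractible for $m\geq1$, so the second map is an equivalence by Lemma \ref{lem:bicomplex}.
\end{proof}

The next result is the natural form of \cite[Theorem 7.7]{BJORT}.

\begin{prop}\label{prop:oldfaa}
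There is an equivalence
\[\Delta_nF(V_n,\ldots,V_1;X)\simeq\bigoplus_\pi\nabla^{|\pi|}F\bigl((V_{|S|})_{S\in\pi};X\bigr),\]
where $\pi$ runs over the partitions of $[n]$.
\end{prop}
\begin{proof}
The directional derivative of $\nabla^kF\colon\cB^{k+1}\kto\cA$ in the direction $(U_1,\ldots,U_k,Z)$ is the linearization of $\nabla^kF(V_1\oplus U_1,\ldots,V_k\oplus U_k;X\oplus Z)$ as a functor of that tuple. Split this functor into parts with respect to $U_1,\ldots,U_k,Z$. The constant part has zero linearization. A part that is reduced in two or more of these variables is a diagonal functor of the tuple, so its linearization is contractible. The part involving only $Z$ contributes $\nabla^{k+1}F$. Since $\nabla^kF$ is linear in $V_j$, the part involving only $U_j$ is equivalent to $\nabla^kF$ with $U_j$ in place of $V_j$, and so is its linearization. Hence the directional derivative is equivalent to
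\[\nabla^{k+1}F(V_1,\ldots,V_k,Z;X)\oplus\bigoplus_{j=1}^k\nabla^kF(V_1,\ldots,U_j,\ldots,V_k;X).\]
For an additive functor $A$, such as a reindexing of variables, we have $\nabla(HA)\cong(\nabla H)(A\times A)$. In passing from $\Delta_n$ to $\Delta_{n+1}$, the variable $V_i$ is assigned the direction $V_{i+1}$, and $X$ the direction $V_1$. So the summand indexed by $\pi$ produces one summand for each way of adjoining $n+1$ to $\pi$, either as a new block or to an old block. The result follows by induction on $n$.
\end{proof}

\begin{rmk}
The homotopy category of \cite[Definition 3.5]{BJORT} identifies functors whose values are chain homotopy equivalent object by object. Some naturality has to be added to this definition. On finite-dimensional rational vector spaces, $\mathrm{Sym}^2$ and $\Lambda^2\oplus\id$ have isomorphic values, yet their linearizations are equivalent to $0$ and $\id$ respectively. This is one reason for our convention on the symbol $\simeq$.
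\end{rmk}

\section{A categorical context for strict chain rules}\label{sec:jets}

In this section we construct the category of jets. We show that every functor acts on it, and that it is equivalent to a product of categories of chain complexes.

Lattices are finite, and a \emph{lattice map} is a function that preserves all joins, including the empty one. We write $\top$ for the top element and ${\downarrow}\lambda=\{\mu:\mu\leq\lambda\}$.

\begin{defn}
An \emph{$L$-grading} of an object $W$ by a lattice $L$ is a decomposition $W=\bigoplus_{\lambda\in L}W_\lambda$. We write $e_\lambda$ for the projection of $W$ onto $W_{\leq\lambda}\defeq\bigoplus_{\mu\leq\lambda}W_\mu$. A morphism $f\colon W\to W'$ is \emph{homogeneous} over a lattice map $\phi\colon L\to L'$ if it carries each $W_\lambda$ into $W'_{\phi\lambda}$.
\end{defn}

\begin{lem}\label{lem:graded}
Let $F\colon\cB\to\cA$ be any functor and let $W$ be $L$-graded. There is a unique $L$-grading of $FW$ whose projections $e_\lambda$ are the maps $F(e_\lambda)$. It has the following properties.
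\begin{enumerate}
\item The gradings of $(FG)W$ and $F(GW)$ are equal, and natural transformations preserve gradings.
\item If $f$ is homogeneous over $\phi$, then so is $Ff$.
\item Suppose in addition that $\phi$ restricts to a bijection ${\downarrow}\lambda\to{\downarrow}\phi\lambda$, and that $f\colon W_\mu\to W'_{\phi\mu}$ is invertible for all $\mu\leq\lambda$. Then $Ff\colon(FW)_\lambda\to(FW')_{\phi\lambda}$ is invertible.
\end{enumerate}
\end{lem}
\begin{proof}
Sending $\lambda$ to the indicator function of ${\downarrow}\lambda$ defines a ring homomorphism from the monoid ring of $(L,\wedge)$ to $\ZZ^L$. Its matrix is unitriangular, so it is an isomorphism \cite{Sol}. A grading is a ring homomorphism $\ZZ^L\to\mathrm{End}(W)$. Hence gradings correspond bijectively to families of endomorphisms satisfying
\[e_\lambda e_\mu=e_{\lambda\wedge\mu},\qquad e_\top=1.\]
Every functor preserves these equations. This gives the grading of $FW$ and proves (i).

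For $\mu\in L'$ let $\phi^\sharp\mu$ be the join of all $\lambda$ with $\phi\lambda\leq\mu$. Then $\phi\lambda\leq\mu$ if and only if $\lambda\leq\phi^\sharp\mu$. Let $p_\lambda$ denote the projection onto the summand of degree $\lambda$. Homogeneity says that $p_\mu f=f\sum_{\phi\lambda=\mu}p_\lambda$ for all $\mu$. By M\"obius inversion, this holds if and only if $e_\mu f=fe_{\phi^\sharp\mu}$ for all $\mu$. Every functor preserves these equations too, which proves (ii).

Functors preserve splittings of idempotents, so $(FW)_{\leq\lambda}=F(W_{\leq\lambda})$. In the situation of (iii), $Ff$ therefore restricts to an isomorphism $(FW)_{\leq\lambda}\to(FW')_{\leq\phi\lambda}$. It is homogeneous over a bijection, so it is invertible on each summand.
\end{proof}

We now choose the lattices. Fix a finite set $N$, whose elements should be thought of as directions of differentiation.

\begin{defn}
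For $S\subseteq N$, a \emph{label} on $S$ is a function $S\to\{0,1\}$, and an \emph{$S$-letter} is either a label on $S$ or the symbol $*$. For a finite linearly ordered set $I$, let $L_N(I)$ be the set of pairs $(S,w)$, where $S\subseteq N$ and $w=(w_i)_{i\in I}$ is a word of $S$-letters. We declare $(S',w')\leq(S,w)$ if $S'\subseteq S$ and, for every $i$, either $w_i=*$, or both letters are labels and $w'_i=w_i|_{S'}$.
\end{defn}

This poset is a lattice. Its bottom element has $S=\emptyset$ and no stars, and its top element is $(N,*^I)$. The join of $(S,w)$ and $(S',w')$ has underlying set $S\cup S'$. Its $i$th letter is $w_i\cup w'_i$ if these are labels that agree on $S\cap S'$, and is $*$ otherwise. Thus a star records a position at which labels have disagreed. Since joins are computed one position at a time, a monotone map $\alpha\colon I'\to I$ induces a lattice map
\[\alpha^*\colon L_N(I)\to L_N(I'),\qquad(S,w)\mapsto(S,w\alpha).\]

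An \emph{augmented simplicial object} is a contravariant functor on the category of finite linearly ordered sets, the empty set included.

\begin{defn}\label{def:jet}
An \emph{$N$-jet} in $\cB$ is an augmented simplicial object $W$, with an $L_N(I)$-grading of each $W(I)$, such that for every monotone $\alpha\colon I'\to I$:
\begin{enumerate}
\item $W(\alpha)$ is homogeneous over $\alpha^*$;
\item the component $W_{(S,w)}\to W_{(S,w\alpha)}$ is invertible whenever $\alpha$ restricts to a bijection $(w\alpha)^{-1}(*)\to w^{-1}(*)$.
\end{enumerate}
The $N$-jets and their grading-preserving maps form a category $\cJ_N\cB$.
\end{defn}

\begin{prop}\label{prop:action}
If $W$ is an $N$-jet and $F\colon\cB\to\cA$ is any functor, then $FW$ is an $N$-jet. Moreover $(FG)W=F(GW)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:graded}, only condition (ii) needs proof. Suppose that $\alpha$ is bijective on the star positions of $(S,w)$. An element $(S',w')\leq(S,w)$ is determined by $S'$ and by the letters of $w'$ at the star positions of $w$, and these letters are arbitrary. Hence $\alpha^*$ is a bijection ${\downarrow}(S,w)\to{\downarrow}(S,w\alpha)$. The star positions of such a $w'$ lie among those of $w$, so $\alpha$ is bijective on them too, and $W(\alpha)$ is invertible on $W_{(S',w')}$. Lemma \ref{lem:graded}(iii) now applies.
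\end{proof}

For an augmented simplicial object $Y$, let $\sN Y$ be the complex whose $m$th term is $Y([m])$ modulo degeneracies, with the alternating sum of the faces as differential. In particular $(\sN Y)_0=Y(\emptyset)$. An augmentation of a simplicial object is the same as a map out of its zeroth homology, so $\sN$ is an equivalence of categories by the Dold--Kan theorem \cite[\S8.4]{W}. We fix an adjoint inverse $\Gamma$, with $\Gamma V(I)=\bigoplus_{I\twoheadrightarrow[k]}V_k$.

\begin{prop}\label{prop:DK}
There is an adjoint equivalence between $\cJ_N\cB$ and the category $(\Ch\cB)^{\cP(N)}$ of families $V=(V_S)_{S\subseteq N}$ of chain complexes, given by
\[(\sR W)_S\defeq\sN\bigl(I\mapsto W_{(S,*^I)}\bigr),\qquad(\sK V)_{(S,w)}\defeq\Gamma V_S\bigl(w^{-1}(*)\bigr).\]
\end{prop}
\begin{proof}
A family $(Y_S)$ of augmented simplicial objects defines a jet with summands $Y_S(w^{-1}(*))$, on which $\alpha$ acts through its restriction to star positions. Restricting this jet to the words $*^I$ returns the family. Conversely, let $W$ be a jet and put $J=w^{-1}(*)$. By Definition \ref{def:jet}(ii), the inclusion $J\subseteq I$ induces an isomorphism $W_{(S,w)}\to W_{(S,*^J)}$. These isomorphisms commute with the action of every $\alpha$, are natural in $W$, and are identities on the words $*^I$. So jets are adjoint equivalent to families of augmented simplicial objects. Now compose with $\sN$ and $\Gamma$.
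\end{proof}

It remains to describe how jets depend on $N$. A \emph{block system} $b\colon M\to N$ is a family of disjoint non-empty subsets $b(m)\subseteq N$, indexed by $m\in M$. We put $b(S)=\bigcup_{m\in S}b(m)$, and compose block systems by $(bc)(m)=b(c(m))$. Injections are examples. So is a partition $\pi$ of $N$, regarded as a block system $\pi\to N$.

A label on $S$ determines a label on $b(S)$ that is constant on blocks. Sending $*$ to $*$, we obtain an injective lattice map $b\colon L_M(I)\to L_N(I)$, natural in $I$. For an $N$-jet $W$, the formula $(b^*W)_\lambda=W_{b\lambda}$ defines an $M$-jet, with an inclusion $i_b\colon b^*W\to W$ that is homogeneous over $b$. The functor $b^*$ commutes with the adjoint equivalence of Proposition \ref{prop:DK}, if we set $(b^*V)_S=V_{b(S)}$ for families.

\begin{lem}\label{lem:theta}
There is a unique map of $M$-jets $\theta_b^F\colon Fb^*W\to b^*FW$ with $i_b\theta_b^F=F(i_b)$. It is natural in $F$ and $W$, and
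\[\theta^F_{bc}=c^*(\theta^F_b)\,\theta^F_c,\qquad\theta_b^{FG}=\theta_b^F\,F(\theta_b^G).\]
If $b$ is an injection, then $\theta_b^F$ is an isomorphism.
\end{lem}
\begin{proof}
The map $F(i_b)$ is homogeneous over $b$, so it factors uniquely through $i_b$. Naturality and the two equations follow from uniqueness. An injection identifies $L_M(I)$ with ${\downarrow}(b(M),*^I)$, so the last claim follows from Lemma \ref{lem:graded}(iii).
\end{proof}

\section{The strict higher order chain rule}\label{sec:chain}

A functor $F\colon\cB\to\cA$ now acts on families of complexes by $V\mapsto\sR F\sK V$. In order to include functors with values in chain complexes, we apply Proposition \ref{prop:action} to the evaluation and composition functors
\[\ev\colon\Fun(\cB,\cA)\times\cB\to\cA,\qquad\Fun(\cB,\cA)\times\Fun(\cC,\cB)\to\Fun(\cC,\cA).\]
A jet in a product category is a pair of jets. An $\emptyset$-jet can be regarded as an $N$-jet through the inclusions $L_\emptyset(I)\subseteq L_N(I)$, and by Lemma \ref{lem:graded}(ii) this commutes with applying functors. So if $\Phi$ and $\Psi$ are $\emptyset$-jets of functors and $W$ is an $N$-jet, we obtain an $N$-jet $\Phi\cdot W$ and an $\emptyset$-jet $\Phi\cdot\Psi$, given by
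\[(\Phi\cdot W)(I)=\Phi(I)\bigl(W(I)\bigr),\qquad(\Phi\cdot\Psi)(I)=\Phi(I)\,\Psi(I).\]
Composition and evaluation are strictly associative. By Proposition \ref{prop:action}, so are these products of jets.

\begin{defn}\label{def:strict}
Regard $F\colon\cB\kto\cA$ as a chain complex in $\Fun(\cB,\cA)$, with associated $\emptyset$-jet $\sK F$. For $V\in(\Ch\cB)^{\cP(N)}$ and $G\colon\cC\kto\cB$, put
\[T_NF(V)\defeq\sR(\sK F\cdot\sK V),\qquad F\odot G\defeq\sR(\sK F\cdot\sK G).\]
The $n$th \emph{strict higher order directional derivative} of $F$ is
\[\Ds_nF(V_n,\ldots,V_1;V_0)\defeq T_{[n]}F\bigl((V_{|S|})_{S\subseteq[n]}\bigr)_{[n]}.\]
\end{defn}

If $F$ is concentrated in degree zero, then $\sK F$ is constant and lies in the bottom degree of each lattice, so $T_NF=\sR F\sK$. If $G$ is also concentrated in degree zero, then $F\odot G=FG$. In general, evaluation at an object $X$ is additive and so commutes with $\sR$ and $\sK$. This gives $\Ds_0G(X)\cong G(X)$ and $(F\odot G)(X)\cong\Ds_0F(G(X))$. Lemma \ref{lem:theta}, applied to $\ev$, provides maps $\theta_b\colon T_MF(b^*V)\to b^*T_NF(V)$.

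\begin{thm}\label{thm:main}
For any $F\colon\cB\kto\cA$ and $G\colon\cC\kto\cB$ and any $n\geq0$, there is an isomorphism of chain complexes
\[\Ds_n(F\odot G)(V_n,\ldots,V_1;X)\cong\Ds_nF\bigl(\Ds_nG(V_n,\ldots,V_1;X),\ldots,\Ds_1G(V_1;X);\Ds_0G(X)\bigr),\]
natural in $F$, $G$, and the complexes $V_n,\ldots,V_1,X$. These isomorphisms are associative and unital. They are $\Sigma_n$-equivariant when each $V_k$ carries an action of $\Sigma_k$.
\end{thm}

Associativity means that the two ways of expanding the derivative of a triple composite agree. For functors not concentrated in degree zero, this refers to the associativity isomorphism for $\odot$ constructed in the proof.

\begin{proof}
The counit $\sK\sR\cong\id$ gives natural isomorphisms
\begin{equation}\label{eq:chi}
T_N(F\odot G)(V)\cong\sR(\sK F\cdot\sK G\cdot\sK V)\cong T_NF\bigl(T_NG(V)\bigr).
\end{equation}
In the same way, $(E\odot F)\odot G$ and $E\odot(F\odot G)$ are both identified with $\sR(\sK E\cdot\sK F\cdot\sK G)$. More generally, any bracketing of a longer expression is identified with $\sR$ of the unbracketed product of jets, by cancelling each occurrence of $\sK\sR$. By naturality of the counit, the order of the cancellations does not matter. All rebracketing isomorphisms therefore commute with these identifications, which proves associativity. The unit $\id\cong\sR\sK=T_N(\id)$ satisfies the unit laws by the triangle identities. The maps $\theta_b$ commute with \eqref{eq:chi}, by Lemma \ref{lem:theta} and because $b^*$ commutes with the counit.

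Now take $N=[n]$ and $V_S=V_{|S|}$, with $V_0=X$. For $S\subseteq[n]$ of size $k$, the order-preserving injection $[k]\to[n]$ with image $S$ gives an isomorphism
\[\theta\colon\Ds_kG(V_k,\ldots,V_1;X)\cong T_{[n]}G(V)_S.\]
After these substitutions, the component of \eqref{eq:chi} at $[n]$ is the required isomorphism. It is associative and unital because the maps $\theta$ are compatible with \eqref{eq:chi} and with composition of injections.

Finally, suppose that each $V_k$ has a $\Sigma_k$-action. Equivalently, $S\mapsto V_S$ is a functor on finite sets and bijections. The maps $\theta_b$ for bijections $b$ then make $N\mapsto T_NF((V_S)_{S\subseteq N})_N$ a functor of the same kind. This defines the action of $\Sigma_n$ on $\Ds_nF(V_n,\ldots,V_1;X)$. The same two compatibilities show that the identifications $T_SG(V)_S\cong T_NG(V)_S$ and the isomorphism \eqref{eq:chi} commute with bijections, which is the asserted equivariance.
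\end{proof}

We will need an explicit description of $T_NF(V)$ when $F\colon\cB\to\cA$ and all the $V_S$ are concentrated in degree zero. Let $Z(I)$ be the set of star-free elements $z=(S,w)$ of $L_N(I)$ with $S\neq\emptyset$, and put $V_z=V_S$. Then $\sK V(I)=V_\emptyset\oplus\bigoplus_{z\in Z(I)}V_z$, with $V_\emptyset$ in the bottom degree. Thus $F\sK V(I)$ is the sum of the parts $\delta^UF$ over all $U\subseteq Z(I)$. The map $F(e_\lambda)$ is the identity on $\delta^UF$ if $\bigvee U\leq\lambda$, and is zero otherwise. So $\delta^UF$ has degree $\bigvee U$, and $T_NF(V)_N$ is the normalization of
\begin{equation}\label{eq:explicit}
I\longmapsto\bigoplus_{U\subseteq Z(I),\ \bigvee U=\top}\delta^UF\bigl((V_z)_{z\in U};V_\emptyset\bigr).
\end{equation}
For $N=[1]$ this is a sum over the non-empty subsets of the cube $\{0,1\}^I$ that lie in no proper face, as in the $Q$-construction.

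\begin{ex}
Let $F(V)=V\otimes V$ on vector spaces over a field $k$. If a complex $V$ has dimensions $a$ and $b$ in degrees $0$ and $1$, then $\Ds_1F(V;0)$ has dimensions $a^2$ and $(2a+b)^2-2a^2$ in these degrees. Starting from $k$ and applying this twice, we obtain $(1,2)$ and then $(1,14)$. This matches the dimension $2^4-2$ of $\Ds_1(FF)(k;0)$ in degree one. The complex $D_1(FF)(k)$ also has dimension $14$ in degree one, whereas $(D_1F\circ D_1F)(k)$ has dimension $2+(3^2-1)=10$.
\end{ex}

\section{The Fa\`a di Bruno formula and the comparison of models}\label{sec:faa}

We now show that the strict derivatives have the right homotopy type. We do this by expanding $T_NF$ as a sum over partitions and comparing the result with Proposition \ref{prop:oldfaa}.

Call a family $V$, or the corresponding jet, \emph{flat} if $V_S=0$ whenever $|S|\geq2$. Every family has a flat summand $V^\flat$, obtained by discarding these terms. The \emph{strict partial directional derivative} is the restriction of $T_NF(-)_N$ to flat families:
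\[\Ns^NF\bigl((V_{\{c\}})_{c\in N};V_\emptyset\bigr)\defeq T_NF(V^\flat)_N.\]
For a partition $\pi$ of $N$, the inclusion $(\pi^*V)^\flat\to\pi^*V$ followed by $\theta_\pi$ gives a map
\[\varphi_\pi\colon\Ns^\pi F\bigl((V_S)_{S\in\pi};V_\emptyset\bigr)\longrightarrow T_NF(V)_N.\]

\begin{thm}\label{thm:faa}
For $F\colon\cB\kto\cA$ and $V\in(\Ch\cB)^{\cP(N)}$, the maps $\varphi_\pi$ define an equivalence, natural in $F$ and $V$,
\[\bigoplus_\pi\Ns^\pi F\bigl((V_S)_{S\in\pi};V_\emptyset\bigr)\longrightarrow T_NF(V)_N,\]
where $\pi$ runs over the partitions of $N$.
\end{thm}

\begin{thm}\label{thm:compare}
There are natural chain homotopy equivalences $\Ds_nF\simeq\widehat{\Delta_nF}$ and $F\odot G\simeq\widehat FG$.
\end{thm}

Both theorems rest on the following lemma, which is the analog of the relation $\epsilon^2=0$ for an infinitesimal. It is the reason for the choice of the lattices $L_N(I)$.

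\begin{lem}\label{lem:vanish}
Let $F\colon\cB\to\cA$, and let $S,S'\subseteq N$ be subsets, possibly equal, with $S\cap S'\neq\emptyset$. Given a family of objects $V$, form $V'$ by adding an object $Y$ to $V_S$ and an object $Y'$ to $V_{S'}$. Then the part of $T_NF(V')_N$ that is reduced in both $Y$ and $Y'$ is contractible.
\end{lem}
\begin{proof}
The object $\sK V'(I)$ is the sum of $V_\emptyset$ and of copies of $Y$, $Y'$, and the $V_R$ with $R\neq\emptyset$, each copy being indexed by a word of labels. As in \eqref{eq:explicit}, the part in question is the normalization of an augmented simplicial object $A$, where $A(I)$ is the sum of the $\delta^UF$ over those sets $U$ of copies that have join $\top$ and contain both a copy of $Y$ and a copy of $Y'$.

Let $I^+$ be $I$ with a new least element, and let $d$ be the face map that deletes it. Define $\sigma\colon\sK V'(I)\to\sK V'(I^+)$ by prefixing a letter to the index of each copy. We use the constant label $1$ for copies of $Y'$, and the constant label $0$ for all other summands. Then $\sigma$ is natural in $I$, $V$, $Y$, and $Y'$, and $d\sigma=1$.

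The map $F\sigma$ carries $\delta^UF$ to $\delta^{\sigma U}F$. If $U$ contains copies of both $Y$ and $Y'$, then their new letters disagree on $S\cap S'$, so the join of $\sigma U$ has a star in the new position. Hence $F\sigma$ carries $A(I)$ into $A(I^+)$. It is an extra degeneracy, so it contracts the unnormalized complex of $A$, of which $\sN A$ is a summand.
\end{proof}

\begin{lem}\label{lem:objects}
For $F\colon\cB\to\cA$ and families of objects $V$, the map of Theorem \ref{thm:faa} is an equivalence. Moreover, on objects there are equivalences
\begin{equation}\label{eq:zigzag}
\Ns^{[k]}F\longrightarrow D_1^{(k)}\Ns^{[k]}F\longleftarrow D_1^{(k)}\delta^kF=\nabla^kF
\end{equation}
that commute with permutations of the $k$ directions.
\end{lem}
\begin{proof}
Split $H(V)=T_NF(V)_N$ into parts $H^\cU$ with respect to the variables $V_S$, $S\neq\emptyset$. Here $\cU$ is a set of non-empty subsets of $N$, and $H^\cU$ comes from those summands in \eqref{eq:explicit} for which $\cU$ is the set of first coordinates of the elements of $U$. If $\cU$ does not cover $N$, then $H^\cU=0$. If $\cU$ has two distinct members $S$ and $S'$ that meet, then $H^\cU$ is a summand of the part reduced in $V_S$ and $V_{S'}$, which is contractible by Lemma \ref{lem:vanish}. So the inclusion $\bigoplus_\pi H^\pi\to H$, indexed by partitions, is an equivalence.

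We claim that $H^\pi$ satisfies the hypotheses of Lemma \ref{lem:multilin}. It is linear in each $V_S$, $S\in\pi$, by the case $S=S'$ of Lemma \ref{lem:vanish}. Suppose that $U$ has exactly one element over each block. The blocks are disjoint, so $\bigvee U$ has no stars, and it equals $\top$ only if $I=\emptyset$. Therefore $H^\pi_0=\delta^\pi F$, while for $I\neq\emptyset$ every $U$ that occurs has two elements over some block $S$. The corresponding $\delta^UF$ is diagonal in $V_S$. This proves the claim.

The functor $\Ns^{[k]}F$ is $H^\pi$ for the partition of $[k]$ into singletons, so Lemma \ref{lem:multilin} gives \eqref{eq:zigzag}. Both maps are induced by inclusions of degree zero terms, and so commute with permutations. Finally, $\varphi_\pi$ lands in $H^\pi$, since natural transformations preserve parts. It is the identity of $\delta^\pi F$ in degree zero, and Lemma \ref{lem:multilin} applies to both its source and $H^\pi$. Hence it is an equivalence onto $H^\pi$.
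\end{proof}

To pass from objects to complexes we use the following notion.

\begin{defn}\label{def:adm}
A functor $H\colon\Ch\cD\to\Ch\cA$ is \emph{admissible} if:
\begin{enumerate}
\item each term $H_m\colon\Ch\cD\to\cA$ factors, up to natural isomorphism, through the functor that forgets the differential;
\item for every category $\cX$, composition with $H$ preserves equivalences between functors $\cX\to\Ch\cD$.
\end{enumerate}
\end{defn}

The next two propositions are proved in Appendices \ref{app:A} and \ref{app:B}.

\begin{prop}\label{prop:recognition}
Let $H,H'\colon\Ch\cD\to\Ch\cA$ be admissible. If their restrictions to $\cD$ are equivalent, then $H\simeq H'$. A natural transformation $H\to H'$ that is an equivalence on $\cD$ is an equivalence.
\end{prop}

\begin{prop}\label{prop:adm}
The complexes $T_NF(V)_N$ and $\widehat{\Delta_nF}(V)$ are admissible functors of the pair $(F,V)$, regarded as a chain complex in $\Fun(\cB,\cA)\times\cB^{\cP(N)}$ and in $\Fun(\cB,\cA)\times\cB^{n+1}$ respectively.
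\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:faa} and \ref{thm:compare}]
Admissible functors are closed under finite sums, and under precomposition with additive functors applied degreewise. So by Proposition \ref{prop:adm}, the two sides of Theorem \ref{thm:faa}, as well as $\Ds_nF(V)$ and $\widehat{\Delta_nF}(V)$, are admissible functors of $(F,V)$. By Proposition \ref{prop:recognition}, it suffices to treat $F$ and $V$ concentrated in degree zero, provided that the equivalences are natural in both.

For a fixed $F\colon\cB\to\cA$, Lemma \ref{lem:objects} gives the assertion of Theorem \ref{thm:faa}. Together with Proposition \ref{prop:oldfaa}, it also gives equivalences on objects
\[\Ds_nF\simeq\bigoplus_\pi\Ns^\pi F\bigl((V_{|S|})_{S\in\pi};X\bigr)\simeq\bigoplus_\pi\nabla^{|\pi|}F\bigl((V_{|S|})_{S\in\pi};X\bigr)\simeq\Delta_nF.\]
To obtain naturality in $F$, apply these statements to the single functor $\cB\to\Fun(\Fun(\cB,\cA),\cA)$ that sends $X$ to evaluation at $X$. All of our constructions are computed objectwise in a functor category, so this gives what is needed.

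Lastly, $F\odot G\cong(\Ds_0F)G\simeq\widehat FG$ by the case $n=0$.
\end{proof}

\begin{cor}\label{cor:original}
For $F\colon\cB\kto\cA$ and $G\colon\cC\kto\cB$, there is a natural chain homotopy equivalence $\Delta_n(F\circ G)\simeq\widehat{\Delta_nF}(\Delta_nG,\ldots,\Delta_1G;G)$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:compare}, $\Delta_n(F\circ G)\simeq\Delta_n(F\odot G)\simeq\Ds_n(F\odot G)$ on objects. Apply Theorem \ref{thm:main}, and then use Theorem \ref{thm:compare} to replace $\Ds_nF$ by $\widehat{\Delta_nF}$ and each $\Ds_kG$ by $\Delta_kG$. The last replacement is allowed because $\widehat{\Delta_nF}$ preserves equivalences.
\end{proof}

\section{Derivatives and layers}\label{sec:der}

In this section functors are concentrated in degree zero, and we specialize the chain rule to flat families. Let $G\colon\cC\to\cB$ and $F\colon\cB\to\cA$, and let $\pi$ be a partition of $N$. Composing $\varphi_\pi$ with \eqref{eq:chi} gives a map
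\[\mu_\pi^{F,G}\colon\Ns^\pi F\Bigl(\bigl(\Ns^SG((V_c)_{c\in S};X)\bigr)_{S\in\pi};\Ds_0G(X)\Bigr)\longrightarrow\Ns^N(FG)\bigl((V_c)_{c\in N};X\bigr).\]
If $\pi$ refines a partition $\tau$, we write $\pi|_R$ for the induced partition of a block $R\in\tau$. We write $\tau/\pi$ for the induced partition of the set $\pi$, and identify its blocks with those of $\tau$.

\begin{thm}\label{thm:operad}
The sum of the maps $\mu_\pi^{F,G}$ over all partitions of $N$ is an equivalence. These maps are natural in $F$ and $G$, commute with bijections of $N$, and are unital. They are strictly associative: for a third functor $E$, and $\pi$ refining $\tau$,
\[\mu_\pi^{EF,G}\,\mu_{\tau/\pi}^{E,F}=\mu_\tau^{E,FG}\;\Ns^\tau E\bigl((\mu^{F,G}_{\pi|_R})_{R\in\tau};\mu_\emptyset^{F,G}\bigr).\]
\end{thm}
\begin{proof}
The first claim follows from Theorem \ref{thm:faa}. For the others, identify jets with families by Proposition \ref{prop:DK}. Let $W$ be a flat $N$-jet, and let $u$ be the inclusion of $U=(\pi^*GW)^\flat$ in $GW$. Then $\mu_\pi^{F,G}$ is the map induced by $Fu$ on the summands of top degree. This description is natural and is compatible with bijections. It gives the identity if $G=\id$ and the blocks of $\pi$ are singletons, or if $F=\id$ and $\pi$ has one block. These are the unit laws.

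For associativity, consider also the inclusions
\[u'\colon U'=((\tau/\pi)^*FU)^\flat\to FU,\qquad u''\colon U''=(\tau^*FGW)^\flat\to FGW.\]
The composite $F(u)u'$ is homogeneous over $\tau$ and has flat source. So it equals $u''m$ for a unique map of $\tau$-jets $m\colon U'\to U''$. The component of $m$ at a block $R$ is the map induced by $Fu$ from degree $(\pi|_R,*^I)$ to degree $(R,*^I)$. By Lemma \ref{lem:theta}, applied to the inclusions $R\subseteq N$ and $\pi|_R\subseteq\pi$, this is $\mu^{F,G}_{\pi|_R}$. Likewise its component at $\emptyset$ is $\mu^{F,G}_\emptyset$. The required equation is the top degree part of $EF(u)\,E(u')=E(u'')\,E(m)$.
\end{proof}

In particular, if $F$ is a reduced monad on $\cA$, the functors $\Ns^NF(-;0)$ form a functor-operad on $\Ch\cA$ in the sense of \cite{MS}, with all diagrams commuting strictly. For monads on module categories, a functor-operad structure on the directional derivatives is announced in \cite{Y} as joint work of Bauer, Johnson, and Yeakel.

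The equivariance in Theorem \ref{thm:main} also lets us pass to the layers $D_n$ of the Taylor tower. Put
\[d^nG(V;X)\defeq\Ns^{[n]}G(V,\ldots,V;X)=\Ds_nG(0,\ldots,0,V;X).\]
The following corollary refines \cite[Theorem 9.3 and Corollary 9.6]{BJORT}, which treat the case where $\cC$ is the category of modules over a commutative ring $R$ and $V=R$.

\begin{cor}
For objects $V,X$ of $\cC$ there is a natural $\Sigma_n$-equivariant isomorphism
\[d^n(FG)(V;X)\cong\Ds_nF\bigl(d^nG(V;X),\ldots,d^1G(V;X);G(X)\bigr).\]
For $X=0$, the homotopy orbits of the right-hand side are quasi-isomorphic to $D_n(FG)(V)$.
\end{cor}
\begin{proof}
The isomorphism is the case $V_2=\cdots=V_n=0$ of Theorem \ref{thm:main}. By \cite[Proposition 3.9]{JM}, the layer $D_nH(V)$ of a functor $H$ is quasi-isomorphic to $(D_1^{(n)}\CR_nH(V,\ldots,V))_{h\Sigma_n}$. The maps \eqref{eq:zigzag} are equivariant quasi-isomorphisms, so they induce quasi-isomorphisms on homotopy orbits.
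\end{proof}

\section{Obstructions to further strictness}\label{sec:sharp}

Our construction changes the way in which functors are extended to complexes, and it leaves linearity and the Fa\`a di Bruno formula as equivalences. We now show that each of these features is unavoidable.

Let $\cV$ be the category of finite-dimensional $\FF_p$-vector spaces. A \emph{model} for a functor with values in $\Ch\cV$ is any functor with values in $\Ch\cV$ that is joined to it by a zigzag of natural quasi-isomorphisms. Let $P(V)$ be the augmentation ideal of the group algebra $\FF_p[V]$.

\begin{thm}\label{thm:sharp}
In the following statements, $F$ and $G$ range over the reduced functors $\cV\to\cV$.
\begin{enumerate}
\item No model for $D_1P=\nabla P(-;0)$ is a complex of additive functors.
\item There is no choice of models $D'F$ for the functors $D_1F$ with natural isomorphisms $D'(FG)\cong D'F\circ D'G$.
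\item Suppose given functors $\Delta'_1F\colon\Ch\cV\to\Ch\cV$ and $\Delta'_2F\colon(\Ch\cV)^2\to\Ch\cV$, such that $\Delta'_2F$ restricts on $\cV^2$ to a model for $\Delta_2F(-,-;0)$, together with natural isomorphisms
\[\Delta'_2(FG)(V_2,V_1)\cong\Delta'_2F\bigl(\Delta'_2G(V_2,V_1),\Delta'_1G(V_1)\bigr).\]
Then some $\Delta'_2F$ is not isomorphic to the direct sum of a functor of $V_2$ and a functor of $V_1$.
\end{enumerate}
\end{thm}

A strict Fa\`a di Bruno formula $\Delta_2F(V_2,V_1;X)\cong\nabla F(V_2;X)\oplus\nabla^2F(V_1,V_1;X)$ would give a splitting of the kind excluded in (iii). Part (i) reflects a familiar phenomenon from Mac Lane cohomology, namely that additive functors have more higher extensions among all functors than among additive ones \cite{JP}. We prove it directly and deduce the other two parts from it.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $J(V)$ be the augmentation ideal of $\ZZ[V]$. Then $H_0D_1J(V)=J(V)/J(V)^2\cong V$. Apply the exact functor $D_1$ to the short exact sequence $0\to J\xrightarrow{p}J\to P\to0$. Since $p$ acts as zero on $V$, we find that
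\begin{equation}\label{eq:homology}
H_0D_1P(V)\cong V\qquad\text{and}\qquad H_1D_1P(V)\text{ surjects onto }V.
\end{equation}
A complex of additive endofunctors of $\cV$ has the form $A\otimes-$ for a complex of vector spaces $A$, and so is equivalent to its homology. If $D_1P$ had such a model, there would be a morphism $\psi\colon D_1P\to\id[1]$ in the derived category of $\Fun(\cV,\cV)$ that is non-zero on $H_1$.

Being exact, $D_1$ acts on the derived category of bounded below complexes, and the maps $E\to\CR_1E\to D_1E$ define a natural transformation $\eta_E$ there. The functor $P$ is a summand of $\FF_p[\Hom(\FF_p,-)]$, so it is projective by the Yoneda lemma. Hence $\psi\eta_P\in\mathrm{Ext}^1(P,\id)$ is zero. By Lemma \ref{lem:multilin} applied to $D_1P$, the map $D_1(\eta_P)$ is invertible, so $D_1\psi=0$. Then $\eta_{\id[1]}\psi=(D_1\psi)\eta_{D_1P}=0$. As $\eta_{\id[1]}$ is invertible, $\psi=0$, a contradiction.
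\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Such a choice would give a model $A=D'P$ with $(A\circ A)\circ A\cong A\circ(A\circ A)$. We show that this fails for every model $A$ of $D_1P$. The functor $\CR_1A$ is also a model, so by (i) there is a least $m$ with $\CR_2A_m\neq0$.

Put $Z=A(V)$. As graded vector spaces, the values of the two triple composites at $V$ are
\[\bigoplus_j\widehat{A_j\circ A}(Z)[j]\qquad\text{and}\qquad\bigoplus_j\widehat{A_j}(\widehat AZ)[j].\]
For $j<m$ the functor $A_j$ is the sum of a constant functor and an additive one, so the $j$th summands are isomorphic. For every $j$, the $j$th summands agree in their lowest degree $j$. So in total degree $m+1$ only the summands with $j=m$ can differ. Write $a(r)=\dim A_m(\FF_p^r)$, and put
\[x=\dim A_0(Z_0),\qquad u=\dim A_1(Z_0),\qquad v=\dim A_0(Z_0\oplus Z_1)-x.\]
For $E\colon\cV\to\cV$, the degree one term of $\widehat E(Y)$ has dimension $\dim E(Y_0\oplus Y_1)-\dim E(Y_0)$. So the two summands with $j=m$ contribute
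\[a(x+u)+a(x+v)-2a(x)\qquad\text{and}\qquad a(x+u+v)-a(x)\]
in total degree $m+1$. The second number exceeds the first by
\[\dim\delta^2A_m(\FF_p^u,\FF_p^v;\FF_p^x)\geq\dim\CR_2A_m(\FF_p^u,\FF_p^v).\]
By \eqref{eq:homology}, both $Z_0$ and $Z_1$ have dimension at least $\dim V$. For the same reason $u\geq\dim Z_0$ and $v\geq\dim\CR_1A_0(Z_1)\geq\dim Z_1$. So the difference is positive when $V$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Suppose that every $\Delta'_2F$ splits in this way. Take $G(V)=V\oplus(V\otimes V)$, and write
\[\Delta'_2P=\Phi(V_2)\oplus\Psi(V_1),\qquad\Delta'_2G=Q\oplus A(V_2)\oplus B(V_1),\]
with $Q$ constant and $\Phi$, $A$, $B$ reduced. Taking parts preserves quasi-isomorphisms. So by Proposition \ref{prop:oldfaa}, $\Phi$ restricts on $\cV$ to a model for $D_1P$, and for $V\in\cV$ we have $H_0A(V)\cong V$ and $H_0B(V)\cong(V\otimes V)^{\oplus2}$.

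The part of $\Delta'_2(PG)$ that is reduced in both variables is zero by assumption. By the chain rule it contains $\CR_2\Phi(A(V_2),B(V_1))$ as a summand. Over a field, $H_0$ of a complex is a retract of that complex. So any two objects of $\cV$ are retracts of $A(V_2)$ and $B(V_1)$ for suitable $V_2$ and $V_1$. It follows that $\CR_2\Phi$ vanishes on $\cV^2$. Then $\Phi$ restricts to a complex of additive functors, contradicting (i).
\end{proof}

\begin{rmk}
The proof of (ii) shows that the composition $F\circ G=\widehat FG$ of \cite[\S3]{BJORT} is not associative up to isomorphism. It is associative up to natural chain homotopy equivalence, by Theorem \ref{thm:compare} and the associativity of $\odot$.
\end{rmk}

\appendix

\section{Bicomplexes and acyclic models}\label{app:A}

We begin with a standard fact, which plays the role of \cite[Theorem A.2]{BJORT}. When applied in a functor category it produces natural equivalences.

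\begin{lem}\label{lem:bicomplex}
Suppose that a map of first-quadrant bicomplexes in an abelian category is a chain homotopy equivalence on every row, or on every column. Then it induces a chain homotopy equivalence of total complexes.
\end{lem}
\begin{proof}
Let $Q$ be the mapping cone of the map of total complexes. For any object $Z$, the complex $\Hom(Z,Q)$ is acyclic, by the usual comparison theorem for first-quadrant bicomplexes of abelian groups. We construct a contraction inductively, starting from $s_{-1}=0$. The map $1-s_{m-1}d$ is a cycle in $\Hom(Q_m,Q)$, so it equals $ds_m$ for some $s_m\colon Q_m\to Q_{m+1}$. A chain map with contractible cone is a chain homotopy equivalence.
\end{proof}

The next proof is an instance of the comonadic method of acyclic models; see \cite{Barr}. For $m\geq1$, let $\DD^m(Z)$ be the contractible complex with $Z$ in degrees $m$ and $m-1$. A chain map $\DD^m(Z)\to V$ is the same as a map $Z\to V_m$.

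\begin{proof}[Proof of Proposition \ref{prop:recognition}]
The functor from $\Ch\cD$ to graded objects that forgets the differential has a left adjoint, which sends $(Z_m)$ to $Z_0\oplus\bigoplus_{m\geq1}\DD^m(Z_m)$. Let $B_\bullet V\to V$ be the simplicial resolution given by the associated comonad. For an admissible functor $H$, consider the maps
\[H(V)\longleftarrow\Tot\,H(B_\bullet V)\longrightarrow\Tot\,H(\mathrm{H}_0B_\bullet V),\]
where $\mathrm{H}_0$ denotes zeroth homology, placed in degree zero.

After the differentials are forgotten, $B_\bullet V\to V$ has an extra degeneracy that is natural in $V$. By Definition \ref{def:adm}(i), so does $H_m(B_\bullet V)\to H_m(V)$ for each term $H_m$ of $H$. So the left-hand map is an equivalence by Lemma \ref{lem:bicomplex}.

For each $q$, the complex $B_qV$ is a value of the left adjoint, and $B_qV\to\mathrm{H}_0B_qV$ is the projection onto the summand $Z_0$. This is an equivalence of functors of $V$. By Definition \ref{def:adm}(ii) and Lemma \ref{lem:bicomplex}, the right-hand map is an equivalence too.

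The zigzag is natural in $H$, and its right-hand end involves only the restriction of $H$ to $\cD$. By Lemma \ref{lem:bicomplex} once more, an equivalence of restrictions induces an equivalence of right-hand ends. Both claims follow.
\end{proof}

\section{Proof of Proposition \ref{prop:adm}}\label{app:B}

The main point is that $T_NF$ preserves chain homotopies. To prove this we express a homotopy by equations between composites, which any functor must preserve.

As before, $I^+$ is $I$ with a new least element. For an augmented simplicial object $Y$, put $Y^+(I)=Y(I^+)$, and let $d\colon Y^+\to Y$ be induced by $I\subseteq I^+$.

\begin{lem}\label{lem:null}
For a map $f\colon Y'\to Y$ of augmented simplicial objects, $\sN f$ is null-homotopic if and only if $f$ factors through $d\colon Y^+\to Y$.
\end{lem}
\begin{proof}
The map $I^{++}\to I^+$ that identifies the two new elements gives $Y^+$ an extra degeneracy. So $\sN Y^+$ is contractible, which proves one implication.

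Conversely, a null-homotopic map factors through the cone on its source, which has the form $\bigoplus_{m\geq1}\DD^m(Z_m)$. For $I\neq\emptyset$, the map $d\colon Y(I^+)\to Y(I)$ is split by a degeneracy. Since $(\sN Y)_m$ is a natural retract of $Y([m])$, it follows that $\sN d$ is a split epimorphism in each positive degree. So every chain map $\DD^m(Z_m)\to\sN Y$ lifts through $\sN d$. As $\sN$ is an equivalence of categories, $f$ factors through $d$.
\end{proof}

\begin{lem}\label{lem:homotopy}
Let $F\colon\cB\to\cA$ be any functor, and let $f,g\colon W'\to W$ be maps of $N$-jets. If $(\sR f)_S$ and $(\sR g)_S$ are chain homotopic for all $S$, then so are $(\sR Ff)_S$ and $(\sR Fg)_S$.
\end{lem}
\begin{proof}
Write $W^S(I)=W_{(S,*^I)}$. By the proof of Proposition \ref{prop:DK}, a map of jets is the same as a family of maps between these augmented simplicial objects.

Grade $W^+(I)=W(I^+)$ by $L_N(I)$, setting $W^+_{(S,w)}=\bigoplus_aW_{(S,aw)}$, where $a$ runs over the $S$-letters. This makes $W^+$ a jet and $d\colon W^+\to W$ a map of jets. The identity $W(I^+)\to W^+(I)$ is homogeneous over deletion of the first letter, so $F(W^+)=(FW)^+$ as jets, by Lemma \ref{lem:graded}(ii). For each label $\varepsilon$ on $N$, define maps of jets
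\[r_\varepsilon\defeq d\,e_{(N,\varepsilon*^I)}\colon W^+\to W,\qquad z_\varepsilon\defeq e_{(\varepsilon^{-1}(0),*^I)}\colon W\to W.\]
By the definition of the grading of $FW$, the functor $F$ carries $d$, $r_\varepsilon$, and $z_\varepsilon$ to the maps of the same names for $FW$.

Splitting off the first letter and using Definition \ref{def:jet}(ii), we have
\begin{equation}\label{eq:path}
(W^+)^S\cong(W^S)^+\oplus\bigoplus_{a\colon S\to\{0,1\}}W^S.
\end{equation}
Under this isomorphism, $d$ is $d$ on the first summand and the identity on each of the others, and $r_\varepsilon$ is the projection onto the summand $a=\varepsilon|_S$. On $W^S$, the map $z_\varepsilon$ is the identity if $\varepsilon|_S=0$ and is zero otherwise. Every label on $S$ extends to $N$. Hence a map of jets $h\colon W'\to W^+$ satisfies
\begin{equation}\label{eq:homotopy}
dh=f\qquad\text{and}\qquad r_\varepsilon h=z_\varepsilon g\quad\text{for all }\varepsilon
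\end{equation}
exactly when, for each $S$, its components in \eqref{eq:path} are $g^S$ at the zero label, zero at all other labels, and a map $k^S$ to $(W^S)^+$ with $dk^S=f^S-g^S$.

By Lemma \ref{lem:null}, such an $h$ exists if and only if $(\sR f)_S$ and $(\sR g)_S$ are chain homotopic for all $S$. If $h$ satisfies \eqref{eq:homotopy} for $f$ and $g$, then $Fh$ satisfies it for $Ff$ and $Fg$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adm}]
First let $E\colon\cD\to\cA$ be any functor, and consider $(\sR E\sK V)_N$. The graded objects $\sK V(I)$ do not involve the differentials of $V$. Neither do the degeneracy operators of $\sK V$, because a surjection restricts to a surjection on star positions, and surjections act on $\Gamma V_S$ by reindexing summands. Each term of $(\sR E\sK V)_N$ is the quotient of some $(E\sK V(I))_\top$ by degeneracies, so Definition \ref{def:adm}(i) holds. Condition (ii) is Lemma \ref{lem:homotopy}, applied to the functor $\Fun(\cX,\cD)\to\Fun(\cX,\cA)$ induced by $E$.

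Now take $E=\ev$, and restrict to families whose first coordinate is $F$ at $\emptyset$ and zero elsewhere. This shows that $T_NF(V)_N$ is admissible in $(F,V)$.

The terms of $\widehat{\Delta_nF}(V)$ likewise involve neither the differential of $F$ nor that of $V$. For condition (ii) we may change $F$ and $V$ one at a time. In the variable $F$, the functor is the totalization of an additive functor applied degreewise, so it preserves natural chain homotopies. In the variable $V$, a natural chain homotopy corresponds to a natural simplicial homotopy. This is preserved by any functor applied levelwise, and it gives a natural chain homotopy after normalizing and totalizing \cite{DP}, \cite[\S8.4]{W}.
\end{proof}

\end{document}
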